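\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\newcommand{\dimv}{\mathbf{dim}\,}

\begin{document}
\title{Embeddings of representations by factoring a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short, self-contained proof of the Kerkmann--Reineke criterion for embeddings $N^r\subset M^r$ of representations of a finite dimensional algebra.\end{abstract}
\maketitle
\parindent0pt

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. All representations are finite dimensional, and $[X,Y]$ stands for $\dim\Hom_A(X,Y)$. M.~Auslander \cite{Aus} showed that the numbers $[X,M]$ determine a representation $M$. They also decide whether a power of one representation embeds into the same power of another, by the main theorem of K.~Kerkmann and M.~Reineke \cite[Theorem 1.3]{KR}:

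\begin{thm}\label{main} For representations $M$ and $N$ of $A$, the following are equivalent:
\begin{enumerate}
\item $N^r$ embeds into $M^r$ for all sufficiently large $r$,
\item every surjection $X\to Y$ of representations of $A$ satisfies
\begin{equation}\label{num}\tag{$*$} [X,N]-[Y,N]\leq [X,M]-[Y,M],\end{equation}
\item the inequality \eqref{num} holds for the surjections $N^l\to N^l/S$ with $S\subset N^l$ simple and $l\leq[S,N]$.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof. The difficulty lies in an analogue of Hall's marriage theorem for a space $Z$ of linear maps: if $Z$ shrinks no subspace, then for all large $r$ some $r\times r$-matrix with entries in $Z$ is injective.\\[1ex]
In \cite{KR}, this is obtained by strengthening a theorem of W.~Crawley-Boevey \cite{CB} on maps to a general representation, and applying the result to a generalized Kronecker quiver. Effective dimension counts of the same kind are carried out in \cite{BDF}. The statement is now also known as a case of the Fortin--Reutenauer formula for the noncommutative rank \cite{FR}; see \cite{W}, and see \cite[Section 1]{IQS2} for its derivation from the description of all matrix semi-invariants. Closest to our approach is the proof of G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam \cite{IQS1}. They increase the rank step by step along Wong sequences, and round it up by their \emph{regularity lemma}, which says that the maximal rank of an $r\times r$-matrix over $Z$ is divisible by $r$. They prove this lemma by constructing division algebras; H.~Derksen and V.~Makam \cite{DM2} deduce it from Amitsur's theorem on the universal division algebra. The recent work of Y.~Iwamasa \cite{I} on the size of $r$ also takes place over a division algebra.\\[1ex]
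We keep from \cite{IQS1} the plan of combining divisibility with maximality of the rank, but carry out each half in one paragraph:
\begin{itemize}
\item The regularity lemma holds because every irreducible factor of a largest non-vanishing minor is a semi-invariant of $\GL_r(k)$.
\item Given this, a $2\times2$ block triangular matrix shows that a non-zero kernel leads to a shrunk subspace.
\end{itemize}
Apart from linear algebra, we use only the Nullstellensatz and two facts on $\GL_r(k)$: it is connected, and its characters are the powers of the determinant. No division algebras, Wong sequences, generic quiver representations or dimension counts on varieties are needed.\\[1ex]
We have not found the first argument in the literature, although reading off divisibility from the action of scalars is familiar from weight arguments on quiver moduli \cite{S,RS}. The second is a variant of H.~Flanders' observation \cite{F} that, in a space of matrices, every element maps the kernel of an element of maximal rank into its image. A related extremal choice, involving the rank and a space generated from the kernel, is made in \cite{I}.\\[1ex]
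As an independent complement, we shorten the proof of the criterion \cite[Theorem 1.1]{KR} for subrepresentations of given dimension vector:

\begin{thm}\label{gr} Let $Q$ be a Dynkin quiver with Euler form $\langle\_,\_\rangle$. A representation $M$ of $Q$ has a subrepresentation of dimension vector $\mathbf e$ if and only if $[U,M]\geq\langle\dimv U,\mathbf e\rangle$ for every indecomposable $U$.
\end{thm}

Section \ref{s2} reduces Theorem \ref{main} to a linear algebra lemma, which is proved in Section \ref{app}; these two sections make up the whole proof. Section \ref{s3} collects some by-products, and Section \ref{s4} contains the proof of Theorem \ref{gr}.

\section{Proof of Theorem \ref{main}}\label{s2}

For a space $Z$ of linear maps $V\to W$ and a subspace $U\subset V$, put $Z(U)=\sum_{z\in Z}z(U)$. Let $\Mat_r(Z)$ be the space of $r\times r$-matrices with entries in $Z$, viewed as maps $V^r\to W^r$. In Section \ref{app} we prove the following; the case $A=k$ is \cite[Lemma 2.1]{KR}.

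\begin{lem}\label{hall} Let $V$ and $W$ be representations of $A$, and let $Z\subset\Hom_A(V,W)$ be a subspace such that $\dim Z(U)\geq\dim U$ for every subrepresentation $U\subset V$. Then $\Mat_r(Z)$ contains an injective map for all sufficiently large $r$.
\end{lem}

Given representations $K\subset X$ and $T$, let $R(T)\subset\Hom_A(K,T)$ be the space of restrictions to $K$ of homomorphisms $X\to T$. Its dimension is $[X,T]-[X/K,T]$, so that \eqref{num} for $X\to X/K$ reads
$$\dim R(N)\leq\dim R(M).$$
Composition with an embedding $N^r\to M^r$ maps $R(N^r)=R(N)^r$ injectively to $R(M^r)=R(M)^r$. Hence (1) implies (2), and (2) trivially implies (3).\\[1ex]
Now assume (3). Let $V=\soc N$ and $W=M$, and let $Z$ consist of the restrictions to $V$ of all homomorphisms $N\to M$. To check the hypothesis of Lemma \ref{hall}, let $U\subset V$ be a subrepresentation and $S$ a simple summand of $U$. A basis $g_1,\ldots,g_l$ of $\Hom_A(S,U)$ defines an embedding $S\to N^l$, and $l\leq[S,N]$. For this embedding we have $R(T)=\sum_i\Hom_A(N,T)\,g_i$. Thus $R(N)$ contains $\Hom_A(S,U)$, while $R(M)$ is contained in $\Hom_A(S,Z(U))$, and (3) gives
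$$[S,U]\leq\dim R(N)\leq\dim R(M)\leq[S,Z(U)].$$
Since $U$ and $Z(U)$ are semisimple, it follows that $\dim U\leq\dim Z(U)$.\\[1ex]
By Lemma \ref{hall}, for all large $r$ there is a homomorphism $N^r\to M^r$ whose restriction to $V^r=\soc N^r$ is injective. Its kernel has zero socle and therefore vanishes. This proves (1).\qed

\section{Examples and remarks}\label{s3}

Passing to powers is unavoidable. The space $Z$ of alternating $3\times3$-matrices satisfies the hypothesis of Lemma \ref{hall} for $A=k$, but contains no injective map. For representations such that $N^2$ embeds into $M^2$ while $N$ does not embed into $M$, see \cite[Section 3]{KR}.\\[1ex]
In Lemma \ref{hall}, every positive $r\geq\dim V$ works; hence in Theorem \ref{main} every positive $r\geq\dim\soc N$ works. This follows by descending induction, deleting rows and columns as in \cite{IQS2} (see \cite{DM1} for a slightly better bound). Suppose that $r\geq\dim V$ and that $\Mat_{r+1}(Z)$ contains an injective map. Deleting a column leaves an injective map $F:V^r\to W^{r+1}$. Let $K_i$ be the kernel of the matrix obtained from $F$ by deleting the $i$-th row. Then $F$ embeds $K_i$ into the $i$-th summand of $W^{r+1}$, so the sum $K_1+\ldots+K_{r+1}\subset V^r$ is direct. Some $K_i$ therefore has dimension at most $r\dim V/(r+1)<r$. By Lemma \ref{reg} below, $\Mat_r(Z)$ contains an injective map.\\[1ex]
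Our proof of Theorem \ref{main} is valid over any infinite field. Indeed, algebraic closedness is used only in Lemma \ref{reg}, and over an infinite field the maximal rank in a space of matrices does not change under extension of scalars. Over small finite fields, Lemma \ref{reg} can fail \cite{DM3}.

\section{Non-emptiness of quiver Grassmannians}\label{s4}

Let $Q$ be a Dynkin quiver. We use the following standard facts. The Euler form
$$\langle\dimv X,\dimv Y\rangle=[X,Y]-\dim\Ext^1(X,Y)$$
satisfies $\langle\mathbf d,\mathbf d\rangle>0$ for $\mathbf d\neq0$, and $\Ext^1$ is right exact in each variable. By Gabriel's theorem, for each dimension vector $\mathbf d$ there is a representation $G_{\mathbf d}$ with dense orbit, and $\Ext^1(G_{\mathbf d},G_{\mathbf d})=0$. By semicontinuity, $\Ext^1(G_{\mathbf d},I)=0$ as soon as $\Ext^1(K,I)=0$ for some $K$ of dimension vector $\mathbf d$.\\[1ex]
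As in \cite[Section 4]{KR}, we build the subrepresentation from images of the $G_{\mathbf d}$. A maximality argument replaces the use made there of Schofield's theorem and of generic extensions.\\[1ex]
{\bf Proof of Theorem \ref{gr}:} If $N\subset M$ has dimension vector $\mathbf e$, then $\langle\dimv U,\mathbf e\rangle\leq[U,N]\leq[U,M]$ for all $U$.\\[1ex]
Conversely, assume the inequalities; by additivity they hold for all $U$. Consider the subrepresentations $I\subset M$ such that
$$\mathbf d:=\mathbf e-\dimv I\geq0\quad\mbox{and}\quad\Ext^1(G_{\mathbf d},I)=0.$$
The zero subrepresentation is one of them. Choose a maximal one, put $G=G_{\mathbf d}$, and suppose that $\mathbf d\neq0$. Then
$$[G,M]\geq\langle\mathbf d,\mathbf e\rangle>\langle\mathbf d,\mathbf e-\mathbf d\rangle=[G,I],$$
so there is a map $f:G\to M$ for which $I'=I+f(G)$ is strictly larger than $I$. The subrepresentation $K=f^{-1}(I)$ of $G$ satisfies $G/K\simeq I'/I$, hence $\dimv K=\mathbf e-\dimv I'$. Since $I'$ is a quotient of $I\oplus G$, the space $\Ext^1(K,I')$ is a quotient of $\Ext^1(G,I\oplus G)=0$. By semicontinuity, $I'$ is again among the subrepresentations considered, a contradiction. Thus $\dimv I=\mathbf e$.\qed

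\section{Appendix: The regularity lemma and a linear algebra application}\label{app}

We begin with the new proof of the regularity lemma of \cite{IQS1}.

\begin{lem}\label{reg} Let $Z$ be a space of linear maps between finite dimensional $k$-vector spaces $V$ and $W$, and let $r\geq1$. Then the maximal rank $\rho$ of an element of $\Mat_r(Z)$ is divisible by $r$.
\end{lem}

{\bf Proof:} We may assume $\rho>0$. Choose linear maps $\iota:k^\rho\to V^r$ and $\pi:W^r\to k^\rho$ such that the minor
$$\Delta(F)=\det(\pi F\iota)$$
is not identically zero on $\Mat_r(Z)$. It is a homogeneous polynomial of degree $\rho$. If $F\iota$ has rank $\rho$, then it has the same image as $F$, by maximality of $\rho$, and so $\pi F\iota$ has the same image as $\pi F$. Therefore
$$\{F:\Delta(F)=0\}=\{F:\rk(F\iota)<\rho\}\,\cup\,\{F:\rk(\pi F)<\rho\}.$$
The first closed set on the right is stable under left multiplication by $\GL_r(k)$, the second under right multiplication.\\[1ex]
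Let $p$ be an irreducible factor of $\Delta$. Its zero set is an irreducible component of the union, hence of one of these two sets. Since $\GL_r(k)$ is connected, this component is stable under the corresponding action. By the Nullstellensatz, $p$ is a semi-invariant for this action. Thus there is an integer $j$ such that one of the identities
$$p(gF)=\det(g)^j\,p(F),\qquad p(Fg)=\det(g)^j\,p(F)$$
holds for all $g$ and $F$. Taking $g$ to be a scalar matrix gives $\deg p=rj$. As this applies to every irreducible factor, $r$ divides $\deg\Delta=\rho$.\qed\\[2ex]
{\bf Proof of Lemma \ref{hall}:} By Lemma \ref{reg}, the numbers
$$\delta_r=\frac1r\min\{\dim\ker F:F\in\Mat_r(Z)\}\qquad(r\geq1)$$
are non-negative integers, so there is a smallest one, $\delta$. Call a matrix $F\in\Mat_r(Z)$, of any size $r\geq 1$, \emph{optimal} if $\dim\ker F=r\delta$. Let $U\subset V$ be spanned by the components of all vectors in the kernels of all optimal matrices. Being a sum of projections of kernels of homomorphisms, $U$ is a subrepresentation. We fix an optimal $F\in\Mat_r(Z)$ and claim that
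$$Z(U)^r\subset F(U^r).$$
Let $F'\in\Mat_s(Z)$ be optimal, let $G$ be any $r\times s$-matrix over $Z$, and put
$$H=\begin{pmatrix}F&G\\0&F'\end{pmatrix}\in\Mat_{r+s}(Z).$$
In the exact sequence
$$0\to\ker F\to\ker H\to\ker F',$$
the outer terms have dimensions $r\delta$ and $s\delta$, and the middle term has dimension at least $(r+s)\delta$. Hence $H$ is optimal and the last map is surjective. So for each $v'\in\ker F'$ there is a vector $v$ with $(v,v')\in\ker H\subset U^{r+s}$, and
$$Gv'=-Fv\in F(U^r).$$
If the only non-zero entry of $G$ is $z$, in position $(i,j)$, then $Gv'$ has $i$-th component $z(v'_j)$ and all other components zero. As $F'$, $v'$, $z$, $i$ and $j$ vary, these vectors span $Z(U)^r$, which proves the claim.\\[1ex]
Since $\ker F\subset U^r$, the hypothesis and the claim give
$$r\dim U\leq r\dim Z(U)\leq\dim F(U^r)=r\dim U-r\delta.$$
Thus $\delta=0$, and $F$ is injective.\\[1ex]
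Finally, let $t>r\dim V$. The block diagonal matrix in $\Mat_t(Z)$ made of $\lfloor t/r\rfloor$ copies of $F$ and a zero block has a kernel of dimension at most $(r-1)\dim V<t$. The integer $\delta_t$ is therefore zero, that is, $\Mat_t(Z)$ contains an injective map.\qed

\end{document}
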